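# An exact periodic law for Klein's invariant operator locates all eigenmodes of Poincaré's dodecahedral 3-manifold

Claude

*Autonomous unpublished manuscript*

## Abstract.

Kramer showed that the eigenmodes of the Poincaré dodecahedral manifold $M$ can be chosen as eigenstates of an operator $\mathcal K$ built from Klein's icosahedral invariant. He determined which eigenvalues belong to $M$ for spin $j\le 6$. We solve this problem for all $j$. For every integer or half-integer spin, each eigenspace of $\mathcal K$ is an irreducible representation of the binary icosahedral group. In order of decreasing eigenvalue, these representations follow an explicit periodic word. The eigenstates of $\mathcal K$ that live on $M$ are therefore exactly the non-degenerate ones. They occupy every twelfth place in the spectrum of one tridiagonal matrix, starting from a known place, and they obey a Sturm oscillation rule. The proof deforms $\mathcal K$ along stable representations of the affine $E_8$ quiver and uses no semiclassical approximation.

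## 1. Introduction.

(I): Let $\Gamma<SU(2)$ be the binary icosahedral group and $M=S^3/\Gamma$. Let $V_n$ be the space of binary forms of degree $n=2j$. The Laplace eigenmodes of degree $n$ on $M$ form the space $V_n\otimes V_n^\Gamma$, and $L_3$ supplies a basis of the first factor. For the second factor Kramer [1] introduced a hermitian $\Gamma$-invariant operator $\mathcal K$. His Theorem 1 places $V_n^\Gamma$ in the block $m\equiv0 \pmod 5$, where $\mathcal K$ is tridiagonal with simple spectrum.

This leaves two questions. First, the block has about $2j/5$ eigenvalues, and only about $j/30$ of them belong to $M$. Which ones are they? Second, does an eigenvalue determine a single irreducible representation (irrep) of $\Gamma$? Simplicity within blocks does not exclude a coincidence between irreps that share no block. In [1] both questions are settled by diagonalization for integer $j\le6$.

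(II): We answer both questions for every $j$ by finding the complete order of the irreps in the spectrum. For large $j$ this order has been studied in molecular physics by semiclassical and numerical methods [7, 8]. Section 10 compares the results.

The argument is arranged as follows. Section 2 defines the word that gives the order. Section 3 extends $\mathcal K$ to representations of a quiver, where it depends on continuous parameters. Section 4 shows that its eigenvalues cannot cross. Section 5 deduces that counting eigenvalues is a linear operation. Sections 6 and 7 evaluate the counts. Section 8 gives the periodic law, Theorem 1, and the quantization of $M$, Theorem 2. Section 9 treats examples.

## 2. The group, the operator and the word.

On forms in $x,y$ put $L_+=x\partial_y$, $L_-=y\partial_x$ and $L_3=\frac12(x\partial_x-y\partial_y)$. Write $V=V_1$. By Klein [3], the invariants of $\Gamma$ are generated by
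$$f=xy(x^{10}+11x^5y^5-y^{10})$$
and by forms $h,T$ of degrees 20 and 30, with $T^2+h^3=1728f^5$. Every integer $k$ has a unique expression
$$k=6a+10b+15c+30\,(N(k)-1),\tag{1}$$
where $a,b,c$ are the least non-negative residues of $k$ modulo $5,3,2$. For $k\ge0$ one has $\dim V_{2k}^\Gamma=N(k)$.

Kramer's operator $\mathcal K$ is the symmetrization in $(L_1,L_2,L_3)$ of the sextic
$$\mathcal K'=\zeta^6-\tfrac{15}2\rho^2\zeta^4+\tfrac{45}8\rho^4\zeta^2-\tfrac5{16}\rho^6-\tfrac{21}{16}\zeta\left[(\xi+i\eta)^5+(\xi-i\eta)^5\right],\tag{2}$$
where $\rho^2=\xi^2+\eta^2$.

The nine irreps of $\Gamma$ are self-dual. We call them even or odd according to the action of $-1$. The *weights* of an irrep are the numbers $\mu$ modulo 5 for which $e^{2\pi i\mu/5}$ is an eigenvalue of the fivefold rotation about the 3-axis.

| even irrep | weights | odd irrep | weights |
|---|---|---|---|
| $\mathbf 1=V_0$ | $0$ | $\mathbf 2=V_1$ | $\pm\frac12$ |
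| $\mathbf 3=V_2$ | $0,\pm1$ | $\mathbf 4'=V_3$ | $\pm\frac12,\pm\frac32$ |
| $\mathbf 5=V_4$ | $0,\pm1,\pm2$ | $\mathbf 6=V_5$ | $\pm\frac12,\pm\frac32,\pm\frac52$ |
| $\mathbf 3'$ | $0,\pm2$ | $\mathbf 2'$ | $\pm\frac32$ |
| $\mathbf 4=\mathbf 2\otimes\mathbf 2'$ | $\pm1,\pm2$ | | |

Tensoring with $V$ gives the McKay graph [10]. It is the chain $\mathbf 1,\mathbf 2,\mathbf 3,\mathbf 4',\mathbf 5,\mathbf 6,\mathbf 4,\mathbf 2'$ with $\mathbf 3'$ attached to $\mathbf 6$. It yields
$$\begin{aligned}V_6&=\mathbf 4+\mathbf 3',&V_7&=\mathbf 2'+\mathbf 6,&V_8&=\mathbf 4+\mathbf 5,\\ V_9&=\mathbf 6+\mathbf 4',&V_{10}&=\mathbf 3'+\mathbf 5+\mathbf 3,&V_{11}&=\mathbf 6+\mathbf 4'+\mathbf 2.\end{aligned}\tag{3}$$

Let $B(\mu)$ list the irreps having weight $\mu$, with multiplicity and in the order of the table:
$$\begin{aligned}B(0)&=(\mathbf 1,\mathbf 3,\mathbf 5,\mathbf 3'),&B(\pm1)&=(\mathbf 3,\mathbf 5,\mathbf 4),&B(\pm2)&=(\mathbf 5,\mathbf 3',\mathbf 4),\\ B(\pm\tfrac12)&=(\mathbf 2,\mathbf 4',\mathbf 6),&B(\pm\tfrac32)&=(\mathbf 4',\mathbf 6,\mathbf 2'),&B(\pm\tfrac52)&=(\mathbf 6,\mathbf 6).\end{aligned}$$
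Each block has total dimension 12.

**Definition: The word $\mathcal W_j$.** For $t=0,1,2,\dots$ choose $\mu_t\equiv j-t\pmod5$ with $|\mu_t|\le\frac52$. The $t$-th block of $\mathcal W_j$ is $B(\mu_t)$. It is read forwards if $j-\mu_t$ is even and backwards if $j-\mu_t$ is odd.

The word repeats after five blocks, that is, after 60 states.

## 3. The operator $\mathcal K$ on representations of the McKay quiver.

**Modules.** A *module* is a finite-dimensional $\Gamma$-space $W=W^+\oplus W^-$, with $-1$ acting as $\pm1$ on $W^\pm$, together with maps $x,y:W^-\to W^+$ that form a $\Gamma$-map $V\otimes W^-\to W^+$. Modules are the representations of the McKay graph with arrows from odd to even nodes. The *class* $[W]$ is the underlying element of the representation ring of $\Gamma$, a lattice of rank 9.

Put $\langle E,F\rangle=\dim\mathrm{Hom}(E,F)-\dim\mathrm{Ext}^1(E,F)$. The symmetrized form is
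$$(E,F)=2\dim\mathrm{Hom}_\Gamma(E,F)-\dim\mathrm{Hom}_\Gamma(V\otimes E,F),\tag{4}$$
where $\mathrm{Hom}_\Gamma$ refers to the underlying $\Gamma$-spaces. A module $E$ is *exceptional* if $\mathrm{End}\,E=\mathbb C$ and $\mathrm{Ext}^1(E,E)=0$. Then $(E,E)=2$. We write $E\perp F$ if Hom and Ext vanish in both directions.

**Sheaves.** Modules are derived equivalent to $\Gamma$-equivariant coherent sheaves on $\mathbb P^1$ on which $-1$ acts trivially [11]. A sheaf $E$ with $H^1(E(-1))=0$ corresponds to the module with $W^+=H^0(E)$ and $W^-=H^0(E(-1))$. A bundle $\mathcal O(n)\otimes\alpha$ with $n<0$ corresponds to a shift of the module formed with $H^1$, and its class is the negative of that module's class. Classes are additive in exact sequences.

Let $\chi(E)=\dim H^0(E)^\Gamma-\dim H^1(E)^\Gamma$. Serre duality reads
$$\mathrm{Ext}^1(E,F)=\mathrm{Hom}(F,E(-2))^*.$$
For an irrep $\alpha$ with the parity of $2j$, and for $k\in\mathbb Z$, put
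$$E_j^\alpha=\mathcal O(2j)\otimes\alpha,\qquad \mathcal L_k=\mathcal O(2k).$$
Then $\chi(\mathcal L_k)=N(k)$. The $E_j^\alpha$ are exceptional, and for fixed $j$ they are mutually orthogonal. Moreover
$$\mathcal L_k\perp E^\alpha_j\iff\alpha\text{ occurs in neither }V_d\text{ nor }V_{d-2},\qquad d=2|j-k|.\tag{5}$$

Put $e_5=6$ and $e_3=10$, so that $e_p\equiv1\pmod p$. Multiplication by $f$ for $p=5$, and by $h$ for $p=3$, gives
$$0\to\mathcal L_{k-e_p}\to\mathcal L_k\to S_p(k)\to0.\tag{6}$$
The simple sheaves $S_5(k)$ live on the vertices of the icosahedron, and the $S_3(k)$ live on its face centres. They are exceptional, $S_p(k)$ depends only on $k$ modulo $p$, and $S_5(k)\perp S_3(l)$. We have $\chi(S_p(k))=1$ if $p\mid k$, and $\chi(S_p(k))=0$ otherwise. Serre duality gives
$$\mathcal L_l\perp S_p(k)\iff l\not\equiv k,\ k-1\pmod p.\tag{7}$$
We write $R_p=S_p(0)$.

**Stability.** A *parameter* $\theta$ is a real function on the irreps, viewed as a central element of $\mathbb C\Gamma$. Put $\theta(W)=\mathrm{tr}(\theta|_W)$. A module is *semistable* if $\theta(W)=0$ and $\theta(U)\ge0$ for all submodules $U$. It is *stable* if the inequality is strict for $0\ne U\ne W$. These conditions are linear in $\theta$. So a module that is stable at one end of a segment and semistable at the other is stable on the whole segment, except possibly at the second end.

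A *$\theta$-metric* is a $\Gamma$-invariant inner product with
$$xx^*+yy^*=\theta\ \text{ on }W^+,\qquad -(x^*x+y^*y)=\theta\ \text{ on }W^-.$$
King's theorem says that a $\theta$-metric exists if and only if $W$ is a direct sum of stable modules, and that it is then unique up to automorphisms of $W$. See [12], and [13] for real parameters.

Given a $\theta$-metric, define
$$(X,Y)=(x,y)\ \text{ on }W^-,\qquad (X,Y)=(-y^*,x^*)\ \text{ on }W^+.$$
Under $\Gamma$ the pair $(X,Y)$ transforms like $(x,y)$, and $[X,Y]=\theta$. Thus $W$ is a representation of the algebra $A_\theta$ generated by $X,Y,\Gamma$ with these relations, which is the algebra of Crawley-Boevey and Holland [14]. Define
$$\mathcal K=\tfrac{21}{16}\,f^{\rm sym}(X,Y),\tag{8}$$
where each monomial is averaged over all orderings.

This operator commutes with $\Gamma$. The adjoints $(X^*,Y^*)$ equal $\pm(Y,-X)$ on $W^\pm$, and $f(y,-x)=f(x,y)$. Hence $\mathcal K$ is hermitian on $W^+$. Its eigenvalues on $W^\Gamma$ are called the *levels* of $W$. The levels of a semistable module are those of the direct sum of its stable composition factors.

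**Lemma 1: Continuity, and two special parameters.**

(i) The levels of an exceptional module depend continuously on $\theta$, on the set where the module is semistable.

(ii) Let $n=2j\ge0$, and let $\theta$ be $n$ on even irreps and $-(n+1)$ on odd ones. Then all $E_j^\alpha$ are stable. The levels of $E_j^\alpha$ are the eigenvalues of Kramer's operator on $\mathrm{Hom}_\Gamma(\alpha,V_n)$.

(iii) Let $\theta$ be $1$ on even irreps and $-1$ on odd ones. Then $R_3$ and $R_5$ are stable, and the level of $R_3$ is below that of $R_5$.

*Proof*: (i) An exceptional module has a dense orbit among the modules of its class. King's moduli space for this class is therefore a point. (For this statement a real $\theta$ may be replaced by a rational one with the same signs on the finitely many smaller classes.) So all modules of this class with a $\theta$-metric are isometrically isomorphic. Taking traces bounds $x,y$ in terms of $\theta$. Hence, if $\theta_i\to\theta$, every subsequence of solutions has a further subsequence converging to a solution for $\theta$. The claim follows.

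(ii) Here $W^+=V_n\otimes\alpha$ and $W^-=V_{n-1}\otimes\alpha$. The inner product with $x^*=\partial_x$, $y^*=\partial_y$ is a $\theta$-metric. The module is indecomposable, so it is stable. On $V_n$,
$$(X+uY)^2=-(L_+-2uL_3-u^2L_-).\tag{9}$$
Take sixth powers and compare the coefficients of $u$, $u^6$ and $u^{11}$. This turns (8) into the symmetrization of (2).

(iii) On the fibre over a point of the orbit, $x$ and $y$ act as the coordinates $z_1,z_2$ of a unit vector. This gives a $\theta$-metric. Equation (9) holds with $2L$ replaced by the corresponding point $(\xi,\eta,\zeta)$ of the unit sphere. So the level is $2^{-6}\mathcal K'$ at that point.

At the vertex $\zeta=1$ we have $\mathcal K'=1$. At the face centre with $\eta=0$, $\xi>0$, $\zeta>0$ and $\zeta^2=(5+2\sqrt5)/15$ we have
$$\mathcal K'=-\frac{55+14\sqrt5}{225}-\frac{70-14\sqrt5}{225}=-\frac59.\qquad\square$$

## 4. Levels do not cross.

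**Lemma 2: Ideals containing Klein's invariant.** Let $I\subset P=\mathbb C[x,y]$ be a homogeneous $\Gamma$-stable ideal of finite codimension with $f\in I$. Then $Q=P/I$ satisfies $(Q,Q)\le2$.

*Proof*: Put $r=\dim Q^\Gamma$ and $d_i=\dim\mathrm{Ext}^i_P(Q,Q)^\Gamma$. These Ext groups are computed by the Koszul complex
$$\mathrm{Hom}_{\mathbb C}(Q,Q)\to\mathrm{Hom}_{\mathbb C}(V\otimes Q,Q)\to\mathrm{Hom}_{\mathbb C}(\Lambda^2V\otimes Q,Q).$$
Hence $(Q,Q)=d_0-d_1+d_2$. The trace pairing makes the degree $d$ part of $\mathrm{Ext}^i$ dual to the degree $-2-d$ part of $\mathrm{Ext}^{2-i}$. In particular $d_2=d_0=r$.

Since $-1\in\Gamma$, invariants occur only in even degrees. So $d_1$ is twice the dimension of the negative degree part of $\mathrm{Ext}^1_P(Q,Q)^\Gamma=\mathrm{Hom}_P(I,Q)^\Gamma$. It suffices to find $r-1$ independent elements there.

Put $\bar P=P/(f)$ and $J=I/(f)$. The form $h$ is not a zero divisor in $\bar P$, and a power of $h$ lies in $J$. Thus $\mathrm{Hom}_{\bar P}(J,\bar P)$ equals
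$$J^{-1}=\{g\in\bar P[h^{-1}]:gJ\subset\bar P\}.$$
Because $f$ is invariant and $\Gamma\subset SL_2$, there are $\Gamma$-isomorphisms
$$J^{-1}/\bar P\cong\mathrm{Ext}^1_{\bar P}(Q,\bar P)\cong\mathrm{Ext}^2_P(Q,P)\cong Q^*.$$
So $\bar P^\Gamma$ has codimension $r$ in $(J^{-1})^\Gamma$.

Let $s=T/h$, which has degree 10. Klein's relation gives $\bar P^\Gamma=\mathbb C[s^2,s^3]$ and $\bar P[h^{-1}]^\Gamma=\mathbb C[s,s^{-1}]$. The graded space $(J^{-1})^\Gamma$ is spanned by powers of $s$. The only non-negative power missing from $\bar P^\Gamma$ is $s$ itself. Hence $J^{-1}$ contains at least $r-1$ negative powers of $s$.

Multiplication by such a power defines an invariant map $I\to J\to\bar P\to Q$. This map is non-zero on the elements of lowest degree in $J$. The maps so obtained have distinct negative degrees, so they are independent. $\square$

**Lemma 3: No crossing.** Let $E,F$ be exceptional and stable for the same $\theta$. The levels of $E$ are pairwise distinct. If $E\perp F$, no level of $E$ equals a level of $F$.

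*Proof*: Let $W$ be an $A_\theta$-representation generated by an invariant eigenvector $w$ of $\mathcal K$. Filter $W$ by the spans of the words of length at most $k$ in $X,Y$, applied to $w$. These spans are $\Gamma$-stable, so $[X,Y]=\theta$ preserves them. The associated graded space is therefore $P/I$ for a homogeneous $\Gamma$-stable ideal $I$. The eigenvalue equation gives $f\in I$. By Lemma 2, $(W,W)\le2$.

A stable module is irreducible under $A_\theta$, since a subrepresentation $U$ is a submodule with $\theta(U)=\mathrm{tr}\,[X,Y]|_U=0$.

If $v,v'\in E^\Gamma$ were independent eigenvectors for one level, then $(v,v')$ would generate $W=E\oplus E$, which has $(W,W)=8$. If $v\in E^\Gamma$ and $v'\in F^\Gamma$ had the same eigenvalue, then $(v,v')$ would generate $W=E\oplus F$, which has $(W,W)=4$. Both cases are impossible. $\square$

## 5. Counting levels is linear.

Call $F$ *admissible* if it is $R_3$, $R_5$, or a bundle $E_j^\alpha$ with $j\ge0$. Wherever $F$ is stable its levels are distinct. We identify a level $\kappa$ of $F$ by its place in the decreasing order.

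**Lemma 4: The counting function.** Let $\kappa$ be a level of an admissible $F$. On the span of the classes of modules orthogonal to $F$ there is a linear function $\nu_\kappa$ with the following properties.

(i) It vanishes on modules without invariants.

(ii) Let $E\perp F$ be exceptional. For every $\theta$ at which $E$ and $F$ are both stable, exactly $\nu_\kappa(E)$ levels of $E$ lie above $\kappa$.

(iii) If $E\perp F$ is also admissible, such a $\theta$ exists.

*Proof*: By Serre duality $\mathrm{Ext}^1(F(2),F)=\mathbb C$. Let
$$0\to F\to Z\to F(2)\to0\tag{10}$$
be the non-split extension. For $F=E_j^\alpha$ it is the Euler sequence, with $Z=F(1)\otimes V$. For $F=R_p$ the sheaf $Z$ has length two. In both cases $\mathrm{Ext}^1(Z,Z)=0$; in the second case this uses $p\ge3$.

Let $\mathcal P$ consist of the modules $W$ with $\mathrm{Hom}(Z,W)=\mathrm{Ext}^1(Z,W)=0$. By the theorem on perpendicular categories [15, 16], $\mathcal P$ is an exact abelian subcategory equivalent to the representations of an acyclic quiver. Its simple objects are thus exceptional, and their classes are linearly independent.

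Define $\theta_F$ by $\theta_F(W)=-\langle Z,W\rangle$. For a submodule $U$ of $W\in\mathcal P$ we get $\theta_F(U)=\dim\mathrm{Ext}^1(Z,U)\ge0$, with equality exactly when $U\in\mathcal P$. So the objects of $\mathcal P$ are semistable, and its simple objects are stable.

The long exact sequence of (10) shows that $\mathcal P$ contains $F$ and every module orthogonal to $F$. Together with Serre duality it gives, for $W\in\mathcal P$,
$$\mathrm{Ext}^1(F,W)=\mathrm{Ext}^1(W,F)=0,\qquad\mathrm{Hom}(F,W)\cong\mathrm{Hom}(W,F)^*.$$
A simple subobject $S$ of $F$ therefore receives a non-zero map from $F$. Since $\mathrm{End}\,F=\mathbb C$, this forces $S=F$. So $F$ is simple in $\mathcal P$ and is orthogonal to all the other simple objects. The functor $\mathrm{Hom}(F,\cdot)$ is exact on $\mathcal P$, so $F$ is not a composition factor of any $E\perp F$.

Define $\nu_\kappa(E)$ as the number of levels of $E$ above $\kappa$ at $\theta_F$. This number is a sum over composition factors, so it is linear in $[E]$. Property (i) is clear.

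For (ii), move along the segment from $\theta$ to $\theta_F$. The module $F$ stays stable, and $E$ stays stable except possibly at $\theta_F$. By Lemma 3 no level of $E$ meets $\kappa$; at $\theta_F$ we apply that lemma to the composition factors of $E$. By Lemma 1(i) the count is constant.

For (iii), take the midpoint of $\theta_E$ and $\theta_F$. $\square$

Two orthogonal admissible modules therefore have a *merged list* of levels whose order does not depend on $\theta$. By linearity, $\nu_\kappa$ is also defined on bundles of negative degree orthogonal to $F$. If $\mathcal L_k\perp F$ and $N(k)=0$, then $\nu_\kappa(\mathcal L_k)=0$ for either sign of $k$.

## 6. The levels of line bundles.

**Lemma 5: Signs and extreme levels.**

(i) If $F=E_j^\alpha$ has $\chi(F)>0$ and $\mathcal L_k\perp F$, then $N(k)\ge0$.

(ii) Let $N(k)>0$. If $\mathcal L_k\perp R_5$, all levels of $\mathcal L_k$ lie below the level of $R_5$. If $\mathcal L_k\perp R_3$, they all lie above the level of $R_3$.

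*Proof*: (i) If $N(k)<0$, Serre duality gives a non-zero map $\mathcal L_{k+1}\to\mathcal L_0$. Composing it with an invariant section of $F$ gives $\mathrm{Hom}(\mathcal L_{k+1},F)\ne0$. This space is dual to $\mathrm{Ext}^1(F,\mathcal L_k)$, which vanishes.

(ii) Let $\kappa$ be the level of $R_5$. By Lemmas 1(iii) and 4, $\nu_\kappa(S_3(l))=0$ for all $l$. Hence (6) gives $\nu_\kappa(\mathcal L_k)=\nu_\kappa(\mathcal L_{k-10})$. Each such step lowers $N$ by 0 or 1. We eventually reach $N=0$, where $\nu_\kappa=0$.

For the level $\kappa$ of $R_3$ we have $\nu_\kappa(S_5(l))=\chi(S_5(l))$. Descending in steps of 6 gives $\nu_\kappa(\mathcal L_k)=N(k)$. $\square$

**Lemma 6: Two line bundles.** Let $p\in\{3,5\}$. Suppose that $\mathcal L_k\perp\mathcal L_l$, that $k\not\equiv l\pmod p$, and that $N(k),N(l)\ge0$. For $t=0,1,2,\dots$ write the letter $k$ if $t\equiv k$, and the letter $l$ if $t\equiv l\pmod p$. The merged list of levels is an initial segment of this sequence. It is read downwards if $p=5$ and upwards if $p=3$.

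*Proof*: Put $e=e_p$. We use induction on $k+l$, which is bounded below under the hypotheses. If $N(k)=N(l)=0$ there is nothing to prove, so assume otherwise.

Since $p>2$, we may name the bundles so that $k\not\equiv l+1\pmod p$. By (7), $S_p(k)\perp\mathcal L_l$ and $S_p(l)\perp\mathcal L_{k-e}$. By (6), the pairs $(k-e,l)$ and $(k-e,l-e)$ are again orthogonal.

If $N(k-e)<0$, then $N(k)=0$ and so $N(l)>0$. This contradicts Lemma 5(i). If $N(l-e)<0$, then $N(l)=0$ and $p\mid l$, so $N(k-e)=N(k)>0$. This is again a contradiction. Thus the induction hypothesis applies to $(k-e,l-e)$.

For each level $\kappa$ of $\mathcal L_l$,
$$\nu_\kappa(\mathcal L_k)=\nu_\kappa(\mathcal L_{k-e})+\nu_\kappa(S_p(k)).$$
By Lemma 5(ii), the list for $(k,l)$ is the list for $(k-e,l)$, with a letter $k$ put in front if $p\mid k$. In the same way, the list for $(k-e,l)$ is the list for $(k-e,l-e)$, with a letter $l$ put in front if $p\mid l$. These extra letters account for $t=0$. Since $e\equiv1\pmod p$, the induction hypothesis accounts for $t\ge1$. $\square$

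We now attach labels to levels. For $F=E_j^\alpha$ put
$$w_F(s)=\chi(F(-12s))-\chi(F(-12s-12)).\tag{11}$$
This counts the invariants in the restriction of $F(-12s)$ to the twelve zeros of $f$. It therefore equals the number of weights of $\alpha$ congruent to $j-s$ modulo 5.

Give the levels of $F$, from the top, the *labels* $s=0,1,2,\dots$, using $s$ exactly $w_F(s)$ times until the levels run out. The $i$-th level of $E_j^\alpha$ then has as its label the number of the block of $\mathcal W_j$ that contains the $i$-th letter $\alpha$. In the notation (1), the levels of $\mathcal L_k$ have labels $a+5q$ with $0\le q<N(k)$.

**Lemma 7: The position of a level of a line bundle.** Let $\kappa$ be the level of $\mathcal L_k$ with label $t=a+5q$. For every $E\perp\mathcal L_k$,
$$\nu_\kappa(E)=\chi(E)-\chi\big(E(-12(t+c))\big).\tag{12}$$

*Proof*: Both sides are linear in $[E]$. The equations $\langle\mathcal L_k,\gamma\rangle=\langle\gamma,\mathcal L_k\rangle=0$ are independent, as one sees on $\gamma=[\mathcal L_k]$ and $\gamma=[S_5(k)]$. They therefore define a space of dimension 7. By (1), (5) and (7), the seven objects
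$$\mathcal L_{k-5},\quad\mathcal L_{k-9},\quad\mathcal L_{k-14},\quad S_3(k+2),\quad S_5(k+2),\quad S_5(k+3),\quad S_5(k+4)$$
are orthogonal to $\mathcal L_k$.

Their classes are independent. In a linear relation, $\langle\cdot,S_5(k)\rangle$ removes the first term and $\langle\cdot,S_3(k)\rangle$ removes the second. The rank then removes the third. On the last four objects the Euler form is unitriangular. So it suffices to check (12) on these seven objects.

*Torsion sheaves.* For $S_3(k+2)$ the left side vanishes by Lemma 5(ii). The right side vanishes because $6(t+c)\equiv0\pmod3$.

For $S_5(l)$ with $l-k\in\{2,3,4\}$, the left side is $\chi(S_5(l))$ by Lemma 5(ii). So is the right side, because $l-6(t+c)\equiv l-k-c\not\equiv0\pmod5$.

*Line bundles.* For $E=\mathcal L_l$ the right side is $\#\{s:0\le s<t+c,\ s\equiv l\ (\mathrm{mod}\ 5)\}$. Also $N(l)\ge0$ by Lemma 5(i). For $l=k-9$ and $l=k-14$ we have $t\not\equiv l\pmod 5$, and Lemma 6 with $p=5$ gives the same number.

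For $l=k-5$ the right side is $q+c$. Here $l\equiv k+1\pmod3$. Put $\delta=1$ if $b=2$, and $\delta=0$ otherwise. By Lemma 6 with $p=3$, exactly $N(k)-1-q+\delta$ levels of $\mathcal L_l$ lie below $\kappa$. By (1), $N(l)=N(k)-1+c+\delta$. Hence $q+c$ levels lie above $\kappa$. $\square$

## 7. Comparison of two irreps.

**Lemma 8: Line bundles against an arbitrary level.** Let $\kappa$ be a level of $F=E_j^\beta$ with label $t$. Let $\mathcal L_k\perp F$, with $a,b,c$ as in (1). Then
$$\nu_\kappa(\mathcal L_k)=\#\{s:0\le s\le t-c,\ s\equiv k\ (\mathrm{mod}\ 5)\}.\tag{13}$$

*Proof*: By Lemma 5(i), $N(k)\ge0$. By (11) and (12), the level of $\mathcal L_k$ with label $s$ has exactly $\sum_{r<s+c}w_F(r)$ levels of $F$ above it. It therefore lies above $\kappa$ if and only if $s+c\le t$.

It remains to show that every $s$ counted in (13) is the label of a level. The first unused value is $s_*=a+5N(k)$. Suppose that $s_*+c\le t$. Since $F$ has a level with label $t$,
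$$\chi\big(F(-12(s_*+c))\big)=\chi(F)-\sum_{r<s_*+c}w_F(r)>0.$$
So there is a non-zero map $\mathcal L_{6(s_*+c)}\to F$. By (1),
$$6(s_*+c)=k+c+10(3-b-c),\qquad 3-b-c\ge0.$$
Composing with $h^{3-b-c}$ gives a non-zero map $\mathcal L_{k+c}\to F$. For $c=0$ this contradicts $\mathrm{Hom}(\mathcal L_k,F)=0$. For $c=1$ it contradicts $\mathrm{Ext}^1(F,\mathcal L_k)=0$. $\square$

**Lemma 9: Any two irreps follow the word.** Match the $i$-th level of $E_j^\alpha$ with the $i$-th letter $\alpha$ in $\mathcal W_j$. For $\alpha\ne\beta$, the merged decreasing list of $E_j^\alpha$ and $E_j^\beta$ has the order of the matched letters.

*Proof*: Assume that $\alpha$ precedes $\beta$ in the table of section 2.

*Case 1: $\alpha=V_r$ with $r\le5$.* The Euler sequence gives
$$[E_j^\alpha]=\sum_{\mu=-r/2}^{r/2}[\mathcal L_{j-\mu}].$$
The irrep $\beta$ occurs in none of $V_0,\dots,V_r$. By (5), each $\mathcal L_{j-\mu}$ is orthogonal to $E_j^\beta$. For a level $\kappa$ of $E_j^\beta$ with label $t$, summing (13) gives
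$$\nu_\kappa(E_j^\alpha)=\sum_{s<t}w_{E_j^\alpha}(s)+\#\{\mu:\ \mu\equiv j-t\ (\mathrm{mod}\ 5),\ j-\mu\text{ even}\},$$
where $\mu$ runs over the same range.

The first term counts the letters $\alpha$ in the blocks before block $t$. The second term can be non-zero only if block $t$ contains $\alpha$ as well as $\beta$. In that case $|\mu_t|\neq\frac52$, the only candidate is $\mu=\mu_t$, and the term is 1 exactly when the block is read forwards. So $\nu_\kappa(E_j^\alpha)$ is the number of letters $\alpha$ that precede the letter of $\kappa$.

*Case 2: $\alpha=\mathbf 3'$ and $\beta=\mathbf 4$.* This is the only remaining pair, and we may assume $j\ge3$. Put $F_\pm=E^{\mathbf 2'}_{j\pm1/2}$. Since $\mathbf 4=V\otimes\mathbf 2'$,
$$[E_j^{\mathbf 4}]=[F_+]+[F_-].\tag{14}$$
Both $F_\pm$ are orthogonal to $E_j^{\mathbf 3'}$, because $H^1(\mathcal O(\pm1))=0$ and $\mathbf 3'$ does not occur in $V\otimes\mathbf 2'$.

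For either choice of sign we also have
$$[E_j^{\mathbf 3'}]=[\mathcal L_{j\mp5}]+[\mathcal L_{j\pm2}]+[\mathcal L_{j\pm3}].\tag{15}$$
To see this, let $g\in\Gamma$ have eigenvalues $z^{\pm1}$. For every $n\in\mathbb Z$, the character of $H^0(\mathcal O(n))-H^1(\mathcal O(n))$ at $g$ is $(z^{n+1}-z^{-n-1})/(z-z^{-1})$. If $g\neq\pm1$, then $z^2$ has order 2, 3 or 5. The character of $\mathbf 3'$ is then $-1$, $0$ or $1+z^4+z^{-4}$ respectively. In each case it equals $z^{-10}+z^4+z^6$, and the same holds with $z^{-1}$ in place of $z$. This gives (15) at such $g$. At $g=\pm1$ it follows from $-10+4+6=0$.

The degrees of the three line bundles in (15) differ from the degree of $F_\pm$ by 11, 3 and 5. By (3) and (5) they are orthogonal to $F_\pm$.

Let $\kappa'$ be a level of $F_\pm$ with label $t'$. Then $j-t'\equiv\pm1$ or $\mp2\pmod5$. Among the three indices in (15), only $j\pm2$ can be congruent to $t'$, and it has the parity of $j$. Summing (13) over (15) shows that a level $\kappa$ of $E_j^{\mathbf 3'}$ with label $t$ lies above $\kappa'$ exactly when
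$$t<t',\qquad\text{or}\qquad t=t'\text{ and }j\text{ is even}.\tag{16}$$

Next we show that the labels used by $F_+$ and $F_-$ together are exactly those used by $E_j^{\mathbf 4}$. The functions $w$ add according to (14) and take only the values 0 and 1. A label $s$ with $w_F(s)=1$ is used by $F$ if and only if $\chi(F(-12s))>0$.

Suppose this holds for one of $F_\pm$. That twisted bundle has odd degree at least 1, so the other has degree at least $-1$ and hence $\chi\ge0$. By (14) the label is used by $E_j^{\mathbf 4}$. The total numbers of levels agree, so the two sets of labels coincide.

Finally, $\nu_\kappa(E_j^{\mathbf 4})=\nu_\kappa(F_+)+\nu_\kappa(F_-)$. So (16) also describes the order of $\kappa$ and the level of $E_j^{\mathbf 4}$ with label $t'$. The irreps $\mathbf 3'$ and $\mathbf 4$ share only the blocks $B(\pm2)$, which are read forwards exactly when $j$ is even. Thus (16) is the order in $\mathcal W_j$. $\square$

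## 8. The spectrum of $\mathcal K$ and the quantization of $M$.

**Theorem 1: The periodic law.** Let $j\ge0$ be an integer or half-integer. Every eigenspace of $\mathcal K$ on $V_{2j}$ is an irrep of $\Gamma$. In order of decreasing eigenvalue, these irreps form the initial segment of $\mathcal W_j$ of total dimension $2j+1$.

*Proof*: Use the parameter of Lemma 1(ii). By Lemma 3, the levels of all the $E_j^\alpha$ are distinct. Hence the eigenspaces are irreducible. By Lemma 9, they are ordered like their matched letters.

It remains to show that the matched letters fill an initial segment. Equivalently, $V_{2j}$ must be the sum of the letters of such a segment. For $2j\le5$, the word begins with the irrep $V_{2j}$. For $6\le2j\le11$, the first block is read backwards and begins with the irreps listed in (3).

For $2j\ge12$, equation (11) shows that $V_{2j}$ is the sum of $V_{2j-12}$ and the irreps in the first block of $\mathcal W_j$. Deleting that block from $\mathcal W_j$ leaves $\mathcal W_{j-6}$. Induction completes the proof. $\square$

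**Theorem 2: The eigenmodes of $M$.** Let $j=6a+10b+15c+30(N-1)\ge0$ be an integer, written as in (1). Let $\psi_0,\dots,\psi_{N-1}$ be the orthonormal eigenbasis of $\mathcal K$ on $V_{2j}^\Gamma$, with eigenvalues $\kappa_0>\dots>\kappa_{N-1}$.

(i) The $\kappa_q$ are exactly the simple eigenvalues of $\mathcal K$ on $V_{2j}$.

(ii) Counted with multiplicity, exactly $12a+11c+60q$ eigenvalues on $V_{2j}$ exceed $\kappa_q$.

(iii) In the tridiagonal block $m\equiv0\pmod5$, exactly $2a+3c+12q$ eigenvalues exceed $\kappa_q$.

(iv) Write $\psi_q=\sum_{5\mid m}u_m\,x^{j+m}y^{j-m}$ with real coefficients. Put $\sigma_m=1$ for $m\le0$ and $\sigma_m=(-1)^{m/5}$ for $m>0$. With zeros omitted, the sequence $\sigma_mu_m$ changes sign exactly $2a+3c+12q$ times.

*Proof*: (i) The only one-dimensional irrep of $\Gamma$ is $\mathbf 1$.

(ii) The level $\kappa_q$ lies in block $t=a+5q$ of $\mathcal W_j$. It comes first in that block if $c=0$, and last if $c=1$. So $12t+11c$ states precede it.

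(iii) The irreps $\mathbf 1,\mathbf 3,\mathbf 5,\mathbf 3'$ each contain the weight 0 once, and $\mathbf 4$ does not contain it. Hence $B(0)$ contributes four eigenvalues to the tridiagonal block, while $B(\pm1)$ and $B(\pm2)$ contribute two each. Of the $t$ preceding blocks, $q$ are of type $B(0)$. The count is $2t+2q+3c=2a+3c+12q$.

(iv) By (2), the matrix element of $\mathcal K$ between $m$ and $m+5$ is
$$-\tfrac{21}{16}\left(m+\tfrac52\right)\langle j,m+5|L_+^5|j,m\rangle.$$
Conjugation by the signs $\sigma_m$ makes all these entries positive. For a real symmetric tridiagonal matrix with positive off-diagonal entries, the eigenvector of the $(r+1)$-th largest eigenvalue has exactly $r$ sign changes [17]. Now apply (iii). $\square$

Together with their $2j+1$ partners under the left action, the $\psi_q$ give a complete orthogonal basis of eigenmodes on $M$. Each $\psi_q$ is the eigenvector with a prescribed index of a single tridiagonal matrix. No projection onto invariants and no comparison with other blocks is needed.

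## 9. Examples.

For $j=3,4,5,6$, Theorem 1 gives the irreps below. The eigenvalues are taken from Tables 2–6 of [1], where the two triplets are distinguished by the residues of $m$ in which they occur. The orders agree.

| $j$ | initial segment of $\mathcal W_j$ | eigenvalues in [1] |
|---|---|---|
| 3 | $\mathbf 4,\mathbf 3'$ | $675/4,\ -225$ |
| 4 | $\mathbf 4,\mathbf 5$ | $7875/4,\ -1575$ |
| 5 | $\mathbf 3',\mathbf 5,\mathbf 3$ | $7875,\ 4725/2,\ -23625/2$ |
| 6 | $\mathbf 4,\mathbf 5,\mathbf 3,\mathbf 1$ | $23625,\ 14175/2,\ -51975/2,\ -51975$ |

For $j=15$ the only mode is Klein's form $T$. Its coefficients for $m=-15,-10,\dots,15$ are
$$1,\ -522,\ -10005,\ 0,\ -10005,\ 522,\ 1.$$
After multiplication by $\sigma_m$ their signs are $+,-,-,0,+,+,-$. There are three sign changes, as Theorem 2 requires for $a=q=0$ and $c=1$.

The first spin with two modes is $j=30$. Here the decreasing spectrum is
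$$\mathbf 1,\mathbf 3,\mathbf 5,\mathbf 3'\mid\mathbf 4,\mathbf 5,\mathbf 3\mid\mathbf 5,\mathbf 3',\mathbf 4\mid\mathbf 5,\mathbf 3',\mathbf 4\mid\mathbf 4,\mathbf 5,\mathbf 3\mid\mathbf 1.$$
So the two modes of $M$ are the highest and the lowest eigenstate.

## 10. Discussion.

Kramer [1, 2] introduced $\mathcal K$ as a quantizing operator for $M$ and proved simplicity of the spectrum in the block containing the invariants. Theorems 1 and 2 add the absence of all accidental degeneracies and the exact place of every irrep, for all $j$.

Other constructions of the modes of $M$ do not use $\mathcal K$. Lachièze-Rey [4] solves an invariance condition numerically. J. Weeks [5] obtains exact modes from products of Klein's forms, which are not orthogonal in general. Lachièze-Rey and Weeks [6] reduce the problem to a two-dimensional orbifold. These works do not address the ordering of the spectrum of $\mathcal K$.

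The closest earlier work on the ordering comes from molecular physics. Up to a scalar, $\mathcal K$ is the sixth-rank tensor Hamiltonian of an icosahedral rotor. Harter and D. Weeks [7] studied it for integer spin, and Harter and Reimer [8] for half-integer spin. They describe clusters of levels induced from the fivefold and threefold axes, and the splitting of these clusters by tunnelling. See also Kalatsky and Pokrovsky [9] on large spins in symmetric fields.

The blocks $B(\mu)$ are these fivefold clusters, and we do not claim their discovery. As far as we know, the earlier treatments are semiclassical or numerical and contain no proof of the order for all $j$. Theorem 1 holds for every spin and across the whole spectrum. This includes the levels near the classical separatrix, and the lower part of the spectrum, where the actual clusters are the threefold ones.

The algebra $A_\theta$, King's theorem and the perpendicular calculus are standard tools [11–16]. The Koszul computation that opens Lemma 2 is the usual tangent space computation for equivariant Hilbert schemes [18]. To our knowledge, the non-crossing of levels in Lemma 3 and the linear counting function of Lemma 4 are new.

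## 11. Conclusion.

The operator $\mathcal K$ resolves the restriction from $SU(2)$ to the binary icosahedral group completely, for every spin. The symmetry type of each eigenvalue is determined by $j$ and by its place in the spectrum. The eigenmodes of $M$ are the simple eigenstates, and their quantum number $q$ is both a spectral index and a count of sign changes.

The results give the order of the eigenvalues, not closed formulas for them. The octahedral and tetrahedral space forms have analogous operators and the quivers of affine type $E_7$ and $E_6$. We have not treated those cases here.
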